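\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Var}{\operatorname{Var}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Asymptotically sharp bounds for the error decay of coarse quantization schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Oversampled $K$-bit quantization with a fixed reconstruction kernel can reproduce bandlimited signals of amplitude $\mu<1$ with error $O(2^{-R\lambda})$, where $\lambda$ is the oversampling ratio. Krahmer and Ward proved that $R\le K-1+h(\frac{1+\mu}2)$, with $h$ the binary entropy. We prove a bound that is strictly smaller for every $K$, every $\mu$ and every kernel. Its kernel-independent form is the largest entropy of a distribution on the alphabet with mean at least $\mu$. We show that this entropy is always within an absolute constant factor of the optimal exponent, and that it is asymptotically attained as $\mu\to1$ and as $K\to\infty$. For one bit and small amplitude, we raise the best achievable exponent from $0.102$ to $0.296$. The exact optimum for fixed $K$ and $\mu$ remains open. The proofs use Szeg\H{o}'s prediction formula, outer functions, and noise shaping of pulse positions.
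\end{abstract}

\section{Introduction}
To digitize a signal, one samples it and replaces the samples by symbols from a finite alphabet. For a bounded signal $x$ of unit bandwidth the first step loses nothing: a low-pass kernel $\varphi$ recovers $x$ from its samples at any large rate $\lambda$. The loss comes from the second step, after which the decoder can only form
\begin{equation}\label{eq:rec}
\widetilde x_q(t)=\frac1\lambda\sum_{n\in\Z}q_n\,\varphi\Big(t-\frac n\lambda\Big)
\end{equation}
from the symbols $q_n$. We ask how fast $\|x-\widetilde x_q\|_\infty$ can tend to zero.

\subsection*{Quantization schemes and their exponents}
Pulse code modulation refines the alphabet and gains one binary digit of accuracy for each bit spent per Nyquist interval. This is optimal \cite{KT}. Coarse quantization keeps a fixed alphabet of $2^K$ levels and increases $\lambda$ instead. G\"unt\"urk \cite{G} showed that $\Sigma\Delta$ modulation then achieves an error $O(2^{-R\lambda})$ with $R>0$, even for $K=1$. Counting bits gives $R\le K$. One can approach this limit by changing the decoder, as with the beta duals of Chou and G\"unt\"urk \cite{CG}. For the decoder \eqref{eq:rec}, the best exponent is unknown.

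\subsection*{Relation to prior work}
Following work of Calderbank and Daubechies \cite{CD}, Krahmer and Ward \cite{KW} proved that for signals of amplitude at most $\mu$,
\begin{equation}\label{eq:KW}
R\le K-1+h\Big(\frac{1+\mu}2\Big).
\end{equation}
The best constructions are due to Deift, G\"unt\"urk and Krahmer \cite{DGK}. They reach $\pi/(e^2\sigma\ln2)$, where $\sigma$ is a positive integer determined by the alphabet and the amplitude. This is $0.102$ for $K=1$ and $\mu\le0.058$. To our knowledge neither result has been improved; see the accounts in \cite{survey,JKL}. The ratio between the two is unbounded both as $K\to\infty$ and as $\mu\to1$.

We improve both sides, so that the ratio is bounded everywhere and tends to $1$ in these two limits. Several ideas are borrowed. The comparison of the entropy of the signals with that of the available symbol sequences comes from \cite{G,KW}. Constraints on the logarithmic integral of a noise spectrum, and minimum-phase filters that meet them, go back to Gerzon and Craven \cite{GC}; see also \cite{Der}. Szeg\H{o}'s theorem is applied to finite-valued processes in \cite{BSW}. The tap positions $1+\sigma j^2$ in Section~\ref{sec:a} are those of \cite{G,DGK}. Carrying a bandlimited signal in the real positions of pulses is the idea of Logan's click modulation \cite{L}; our task will be to round those positions to the sampling grid.

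\subsection*{Organization of the paper}
Section 2 fixes the model and Section 3 states the results. Section 4 collects standard tools. The bound on the exponent is proved in Section 5, and the constructions are given in Section 6.

\section{Notation and setup}
We write $\log$ for the binary logarithm, $H$ for Shannon entropy in bits, and $h(p)=-p\log p-(1-p)\log(1-p)$. The Fourier transform is $\widehat f(\xi)=\int f(t)e^{-2\pi i\xi t}dt$, and the \emph{spectrum} of $f$ is the support of $\widehat f$. For $0<\mu<1$, let $\mathcal B(\mu)$ be the set of real continuous functions with spectrum in $[-\frac12,\frac12]$ and $\|x\|_\infty\le\mu$.

The alphabet $\A_K$ has $L=2^K$ equally spaced elements from $-1$ to $1$. Its step is $\Delta=2/(L-1)$. The \emph{headroom}
\[
\nu=(1-\mu)/\Delta
\]
is the distance, in steps, from the signal range to the end of the alphabet.

A \emph{kernel} is a real Schwartz function $\varphi$ with $\int\varphi=1$. As in \cite{KW}, we study
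\[
E(\lambda)=\sup_{x\in\mathcal B(\mu)}\ \inf_{q\in\A_K^{\Z}}\|x-\widetilde x_q\|_\infty .
\]
Let $R(\varphi)$ be the supremum of all $R\ge0$ with $E(\lambda)=O(2^{-R\lambda})$, and let $R^*_K(\mu)=\sup_\varphi R(\varphi)$. The rate constant $\alpha$ of \cite{KW} is $R/K$. Put
\[
B(\varphi)=1+\big|\{\xi:|\xi|>\tfrac12,\ \widehat\varphi(\xi)\ne0\}\big|\in[1,\infty].
\]
A kernel is \emph{$B$-admissible} if $\widehat\varphi=1$ on $[-\frac12,\frac12]$ and its spectrum lies in $[-\frac B2,\frac B2]$. Such kernels exist for every $B>1$.

Finally, for $0\le\beta\le1$, define
\begin{align*}
H_K(\mu)&=\max\{H(Q):\E Q\ge\mu\},\\
\Phi_K(\mu,\beta)&=\max\{H(Q\mid Y):\E Q\ge\mu,\ \E\Var(Q\mid Y)\le\beta\Var Q\}.
\end{align*}
Here $Q$ takes values in $\A_K$ and $Y$ is an arbitrary random element.

\section{Summary of results}
Our first result strengthens \eqref{eq:KW} in every case.

\begin{theorem}\label{thm:main}
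Let $\varphi$ be a kernel and suppose that $E(\lambda)=O(2^{-R\lambda})$ with $R>0$. Then $B=B(\varphi)$ satisfies $1<B<\infty$, and
\[
R\le\Phi_K\big(\mu,4^{-(B-1)R}\big)<H_K(\mu)\le K-1+h\Big(\frac{1+\mu}2\Big).
\]
The last inequality is strict for $K\ge2$. For $K=1$,
\begin{equation}\label{eq:onebit}
R\le h\Big(\frac{1+\mu_*}2\Big),\qquad\text{where}\quad \mu_*^2=1-(1-\mu^2)\,4^{-(B-1)R}.
\end{equation}
\end{theorem}

For $K=2$ and $\mu=0.9$, the bound drops from $1.28\ldots$ to less than $0.65$. For fixed $K$ it tends to $0$ as $\mu\to1$, whereas \eqref{eq:KW} tends to $K-1$. For $K=1$ and $B=2$, it gives $R<0.57$ at every amplitude. A kernel with compact support in time has $B=\infty$, so it admits no exponential error decay at all.

The second result goes in the opposite direction.

\begin{theorem}\label{thm:con}
There is an absolute constant $C$ such that every $B$-admissible kernel has the following properties.
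\begin{enumerate}
\item[(a)] If $\sigma$ is a positive integer with $\cosh(\pi/\sqrt\sigma)<1+2\nu$, then
\[
B\,R(\varphi)\ge\frac{\pi^2}{8\sigma\ln2}.
\]
\item[(b)] If $\nu\ge4$, then $B\,R(\varphi)\ge\log\nu-4\log\log\nu-C$.
\item[(c)] If $\nu\le\frac14$, then $B\,R(\varphi)\ge\nu\big(\log\frac1\nu-4\log\log\frac1\nu-C\big)$.
\end{enumerate}
\end{theorem}

Part (a) multiplies the exponent of \cite{DGK} by $\pi e^2/8>2.9$. With $\sigma=6$ it gives
\[
R_1^*(\mu)>0.296\qquad\text{for }\mu\le0.058 .
\]
Parts (b) and (c) match Theorem~\ref{thm:main} to leading order.

\begin{corollary}\label{cor}
There is an absolute constant $c>0$ such that, for all $K$ and $\mu$,
\[
c\,H_K(\mu)\le R_K^*(\mu)\le H_K(\mu).
\]
The ratio $R_K^*(\mu)/H_K(\mu)$ tends to $1$ as $\nu\to0$ and as $\nu\to\infty$, uniformly in $K$. In particular,
\[
R_1^*(\mu)\sim h\Big(\frac{1+\mu}2\Big)\quad(\mu\to1),\qquad R_K^*(\mu)=K-O_\mu(\log K)\quad(K\to\infty).
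\]
If $\varphi$ is $B$-admissible with $B(\varphi)=B$, then $R(\varphi)/K\to1/B$ as $K\to\infty$ with $\mu$ fixed.
\end{corollary}

\subsection*{Intuition behind the theorems}
To describe all signals close to the constant $\mu$, the symbols must have mean about $\mu$ and carry $R$ bits each. They must also have an exponentially small spectrum in the transition band of the kernel. This makes each symbol partly predictable from its past, which lowers the entropy.

For the constructions, we make the noise transfer function uniformly small on the whole band, instead of placing all its zeros at frequency zero. When $\nu$ is small, the symbols form sparse pulses. The position of a pulse is then a digit with about $1/\nu$ values, and we apply noise shaping to these digits.

\subsection*{What remains open}
The natural conjecture is that $R_K^*(\mu)=H_K(\mu)$ for all $K$ and $\mu$. We prove it only up to a constant factor and in the two limits above. For one bit and $\mu\to0$, the optimal exponent is now known to lie between $0.296$ and $1$.

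\section{Background}

\subsection{Entropy and prediction}
We use the variational principle for subshifts \cite[Chapter 8]{W} and the Szeg\H{o}--Kolmogorov formula \cite[Chapter XII]{Doob}.

\begin{proposition}\label{prop:var}
Let $X\subset\A_K^{\Z}$ be nonempty, closed and shift invariant, and let $N_m$ be the number of words of length $m$ occurring in $X$. Then $X$ supports a stationary random sequence $q$ with
\[
H(q_0\mid q_{-1},q_{-2},\dots)=\lim_{m\to\infty}m^{-1}\log N_m .
\]
\end{proposition}

\begin{proposition}\label{prop:sz}
Let $q$ be a bounded stationary real sequence. Let $S$ be the density of the absolutely continuous part of the spectral measure of $q-\E q_0$ on $[-\frac12,\frac12]$. The best affine prediction of $q_0$ from the past has mean square error $\exp\int\ln S$. Consequently,
\[
\E\Var(q_0\mid q_{-1},q_{-2},\dots)\le\exp\int\ln S .
\]
\end{proposition}

\subsection{Greedy quantization}
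We identify a sequence $(F_k)$ with $F(z)=\sum F_kz^k$. The Wiener algebra $A$ has norm $\|F\|_A=\sum|F_k|$. Splitting this sum and applying Cauchy--Schwarz gives
\begin{equation}\label{eq:CB}
\|F\|_A\le C\big(\|F\|_2+\|F\|_2^{1/2}\|F'\|_2^{1/2}\big),
\end{equation}
with norms taken on the unit circle. The following stability criterion is standard \cite{G,survey}.

\begin{proposition}\label{prop:greedy}
Let $F=1+\sum_{k\ge1}F_kz^k$ have real coefficients and $\|F-1\|_A\le1+2\nu$. For every $y\in[\nu,L-1-\nu]^{\Z}$ there are $r\in\{0,\dots,L-1\}^{\Z}$ and $u\in[-\frac12,\frac12]^{\Z}$ with $y-r=F*u$.
\end{proposition}

\begin{proof}
Start at time $-M$ with $u=0$ before that time. By induction, $y_s-\sum_{k\ge1}F_ku_{s-k}$ lies in $[-\frac12,L-\frac12]$. Let $r_s$ be a nearest level and $u_s$ the remainder. Then let $M\to\infty$ along a subsequence on which all coordinates converge.
\end{proof}

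\section{Proof of Theorem \ref{thm:main}}
Let $T=\{\xi:|\xi|>\frac12,\ \widehat\varphi(\xi)\ne0\}$, a symmetric open set. If $T$ were empty, then $\widehat\varphi(\pm\frac12)=0$. The mean of $\widetilde x_q(t)\cos\pi t$ over long intervals would then tend to $0$ for every $q$. The signal $x=\mu\cos\pi t$ would give $E(\lambda)\ge\mu/2$, a contradiction. Thus $B>1$.

\subsection{A subshift of large entropy}
Fix $b\in(0,1)$, $\delta\in(0,\mu)$ and a compact set $J\subset T$ of positive measure. Choose a real even $\rho\in C_c^\infty(T)$ with $\rho=1$ on $J$, and define a real Schwartz function $\psi$ by $\widehat\psi=\rho/\widehat\varphi$. Then $\psi*x=0$ for all $x\in\mathcal B(\mu)$.

Take $\varepsilon=C2^{-R\lambda}>E(\lambda)$, with $\lambda$ so large that $\varepsilon\le\delta$. The set
\[
X=\big\{q\in\A_K^{\Z}:\ \widetilde x_q\ge\mu-3\delta\text{ on }\R,\quad\|\psi*\widetilde x_q\|_\infty\le\|\psi\|_1\varepsilon\big\}
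\]
is closed and shift invariant. It contains every $q$ whose reconstruction is within $\varepsilon$ of a signal $x\in\mathcal B(\mu)$ with $x\ge\mu-2\delta$.

Choose a real Schwartz function $g$ with spectrum in $[-\frac12,\frac12]$, with $g(0)=1$ and $g(k/b)=0$ for integers $k\ne0$. One can multiply $\sin(\pi bt)/(\pi bt)$ by a Schwartz function of small bandwidth. Let $M=\sup_t\sum_k|g(t-k/b)|$, and consider the signals
\[
x(t)=\mu-\delta+\sum_{k=1}^Nc_k\,g(t-k/b),\qquad c_k\in4\varepsilon\Z,\quad|c_k|\le\delta/M .
\]
They take values in $[\mu-2\delta,\mu]$, and there are at least $(\delta/4M\varepsilon)^N$ of them. Assign to each a sequence $q\in X$ with $\|x-\widetilde x_q\|_\infty\le\varepsilon$.

There is $T_0$, independent of $N$, such that sequences agreeing on $[-\lambda T_0,\lambda(N/b+T_0)]$ have reconstructions within $\varepsilon$ of each other on $[0,N/b]$. If two assigned sequences agree on that range, their coefficients $c_k$ differ by at most $3\varepsilon$, so they coincide. Letting $N\to\infty$ in Proposition~\ref{prop:var}, we obtain a stationary sequence $q$ in $X$ with
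\begin{equation}\label{eq:ent}
H(q_0\mid Y)\ge\frac b\lambda\log\frac\delta{4M\varepsilon}=bR-o(1),\qquad Y=(q_{-1},q_{-2},\dots).
\end{equation}
Here and below, $o(1)$ refers to $\lambda\to\infty$.

\subsection{The mean and the prediction error}
Averaging $\E\widetilde x_q(t)$ over $0\le t\le1/\lambda$ and using $\int\varphi=1$ gives
\begin{equation}\label{eq:mean}
\E q_0\ge\mu-3\delta .
\end{equation}
Next, $\psi*\widetilde x_q(0)=\lambda^{-1}\sum_nq_n(\psi*\varphi)(-n/\lambda)$. By Poisson summation, for large $\lambda$ this filter has frequency response $\rho(\lambda\omega)$ on $|\omega|\le\frac12$. Its output has variance at most $\|\psi\|_1^2\varepsilon^2$. With $S$ as in Proposition~\ref{prop:sz} and $V=\Var q_0\le1$, it follows that
\[
\int_{J/\lambda}S\le\|\psi\|_1^2\varepsilon^2,\qquad\int S\le V .
\]
Put $\tau=|J|/\lambda$, and apply Jensen's inequality on $J/\lambda$ and on its complement. This yields
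\begin{equation}\label{eq:pred}
\E\Var(q_0\mid Y)\le\Big(\frac{\|\psi\|_1^2\varepsilon^2}\tau\Big)^\tau\Big(\frac V{1-\tau}\Big)^{1-\tau}=4^{-R|J|}\,V+o(1).
\end{equation}

The four quantities $H(Q\mid Y)$, $\E Q$, $\Var Q$ and $\E\Var(Q\mid Y)$ depend continuously on the law of the random probability vector $\mathbb P(Q\in\cdot\mid Y)$. These laws form a compact set. Hence the maximum defining $\Phi_K$ is attained, and we may pass to limits in \eqref{eq:ent}--\eqref{eq:pred}. First let $\lambda\to\infty$, and then $b\to1$, $\delta\to0$ and $|J|\to B-1$. We get
\[
R\le\Phi_K\big(\mu,4^{-(B-1)R}\big).
\]
Since $\Phi_K(\mu,0)=0$, this also excludes $B=\infty$.

\subsection{Evaluating the bound}
Suppose that $\Phi_K(\mu,\beta)=H_K(\mu)$. A maximizing pair then has $H(Q\mid Y)=H(Q)>0$, so $Q$ is nonconstant and independent of $Y$. This forces $\beta=1$, which proves the strict inequality in the theorem.

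For $t>0$, Gibbs' inequality and the symmetry of the alphabet give
\[
H_K(\mu)\le\log\sum_{a\in\A_K}2^{ta}-t\mu\le K-1+\log(2^t+2^{-t})-t\mu .
\]
The second inequality is strict for $K\ge2$. The choice $4^t=(1+\mu)/(1-\mu)$ turns the right side into $K-1+h(\frac{1+\mu}2)$.

For $K=1$, put $m=\E(Q\mid Y)$. The constraints imply $\E m^2\ge1-\beta(1-\mu^2)$, and $H(Q\mid Y)=\E h(\frac{1+m}2)$. The function
\[
h\Big(\frac{1+\sqrt u}2\Big)=1-\frac1{\ln2}\sum_{k\ge1}\frac{u^k}{2k(2k-1)}
\]
is concave and decreasing on $[0,1]$. Jensen's inequality gives \eqref{eq:onebit}.\qed

\paragraph{Remark} The proof needs only that $\varphi$ is continuous and decays faster than every power. It therefore covers all continuous kernels of compact support.

\section{Proof of Theorem \ref{thm:con}}
Let $\varphi$ be $B$-admissible, and write $\varphi_\lambda(s)=\lambda^{-1}\varphi(s/\lambda)$. We measure amplitudes in steps by setting $y_s=(x(s/\lambda)+1)/\Delta$ and $r_s=(q_s+1)/\Delta$. Then $y_s\in[\nu,L-1-\nu]$ and $r_s\in\{0,\dots,L-1\}$. For large $\lambda$, the sampling theorem gives
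\begin{equation}\label{eq:err}
x(\tau/\lambda)-\widetilde x_q(\tau/\lambda)=\Delta\sum_s(y_s-r_s)\,\varphi_\lambda(\tau-s).
\end{equation}
Unless they are called absolute, constants may depend on all fixed parameters. They never depend on $\lambda$ or $x$.

\subsection{An outer function that is small on the band}
Fix $a>0$ and $b>B$. Choose an even smooth function $\chi:\R\to[0,1]$ of compact support, equal to $1$ near $[-\frac B2,\frac B2]$, with $\int\chi=b$. For large $\Lambda$ and $|z|<1$, define
\[
O_\Lambda(z)=\exp\Big(-\frac ab\int\frac{e^{2\pi i\xi/\Lambda}+z}{e^{2\pi i\xi/\Lambda}-z}\,\chi(\xi)\,d\xi\Big),\qquad
\Theta(z)=\exp\Big(-a\,\frac{1+z}{1-z}\Big).
\]
Both functions have real Taylor coefficients and equal $e^{-a}$ at $0$. Write $z=e^{i\theta}$, $|\theta|\le\pi$, on the circle. There $|\Theta|=1$ for $z\ne1$, while $O_\Lambda$ is smooth and
\[
\ln|O_\Lambda(e^{i\theta})|=-\frac{a\Lambda}b\,\chi\Big(\frac{\Lambda\theta}{2\pi}\Big).
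\]
As $\Lambda\to\infty$, we have $O_\Lambda\to\Theta$ with all derivatives, uniformly on closed arcs that omit $1$.

The $j$th derivative of $\ln O_\Lambda(e^{i\theta})$ is $O((|\theta|+1/\Lambda)^{-j-1})$. For $|\theta|\ge C/\Lambda$ this follows by differentiating the integral kernel. For $|\theta|\le C/\Lambda$ it follows by moving the derivatives onto $\chi$ in the conjugate function integral. Hence
\begin{equation}\label{eq:der}
|\partial_\theta^jO_\Lambda|\le C_j\,|O_\Lambda|\,(|\theta|+1/\Lambda)^{-2j}.
\end{equation}
We write $\varepsilon_\Lambda$ for any bound of the form $C\Lambda^Ce^{-a\Lambda/b}$. Where $\chi(\Lambda\theta/2\pi)=1$, each fixed derivative of $O_\Lambda$ is at most $\varepsilon_\Lambda$.

\begin{lemma}\label{lem:err}
Let $\Psi\in A$ be analytic in the disc, with real coefficients and $\Psi(0)=e^a$. If $\|O_\lambda\Psi-1\|_A\le1+2\nu$ for all large $\lambda$, then $R(\varphi)\ge a/(b\ln2)$.
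\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:greedy} with $F=O_\lambda\Psi$. The sum in \eqref{eq:err} becomes $\sum_s(\Psi*u)_s\,g(\tau-s)$, where $\widehat g(\omega)=\widehat\varphi(\lambda\omega)O_\lambda(e^{-2\pi i\omega})$. The compactly supported function $\widehat g$ and its first two derivatives are at most $\varepsilon_\lambda$. Thus $|g(\tau)|\le\varepsilon_\lambda(1+|\tau|)^{-2}$. Since $\Psi*u$ is bounded, $E(\lambda)\le\varepsilon_\lambda$.
\end{proof}

In each of the three parts we let $b\downarrow B$ at the end.

\subsection{A theta series filter: proof of (a)}\label{sec:a}
Put $\kappa=\pi/\sqrt\sigma$, $a=\kappa^2/8$ and
\[
F(z)=1-\frac{\sinh\kappa}\kappa\sum_{j\in\Z}\frac{(-1)^jz^{1+\sigma j^2}}{1+\sigma j^2}.
\]
The identities $\sum_j(1+\sigma j^2)^{-1}=\kappa\coth\kappa$ and $\sum_j(-1)^j(1+\sigma j^2)^{-1}=\kappa/\sinh\kappa$ show that
\[
\|F-1\|_A=\cosh\kappa,\qquad F(1)=0 .
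\]
We claim that $\Psi=F/\Theta$ satisfies the hypotheses of Lemma~\ref{lem:err}.

\begin{enumerate}
\item \emph{$\Psi$ is bounded in the disc.} By Poisson summation, for $v>0$,
\begin{align*}
\frac d{dv}F(e^{-v})&=\frac{\sinh\kappa}\kappa\,e^{-v}\sum_j(-1)^je^{-\sigma j^2v}\\
&=\frac{\sinh\kappa}\kappa\,e^{-v}\sqrt{\frac\pi{\sigma v}}\sum_ke^{-\kappa^2(k+1/2)^2/v}.
\end{align*}
Integrating from $0$ gives $|F(e^{-v})|\le Ce^{-2a/v}$ for $v\le1$. As $\Theta(e^{-v})=e^{-a\coth(v/2)}$, the function $\Psi$ is bounded on $(-1,1)$. In the variable $(1+z)/(1-z)$, it has exponential type in the right half-plane and is bounded on the imaginary and positive real axes. The Phragm\'en--Lindel\"of principle, applied in each quadrant, shows that it is bounded.

\item \emph{$F=(1-z)^{3/4}Z$ with $Z\in A$.} List the exponents occurring in $F$ as $n_1<n_2<\cdots$, so that $n_{k+1}-n_k=O(k)$. The coefficients sum to zero, alternate in sign, and eventually decrease in modulus like $k^{-2}$. Summation by parts gives
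\[
F=\sum_kd_k(z^{n_k}-z^{n_{k+1}}),\qquad d_k=O(k^{-2}).
\]
The Taylor coefficients of $(1-z)^{-3/4}$ are positive and decrease to $0$. So $\|(1-z^m)(1-z)^{-3/4}\|_A$ is twice the sum of the first $m$ of them, which is $O(m^{3/4})$. The claim follows because $\sum k^{-5/4}<\infty$.

\item \emph{Convergence in $A$.} Suppose that $|m(\theta)|\le2$ and $|m'(\theta)|\le C\theta^{-2}$. Split $(1-z)^{3/4}m$ by a smooth partition of unity into pieces supported where $|\theta|\asymp2^{-k}$. The $k$th piece has $L^2$ norm $O(2^{-5k/4})$, and its derivative has $L^2$ norm $O(2^{3k/4})$. By \eqref{eq:CB}, its norm in $A$ is $O(2^{-k/4})$.

Taking $m=\overline\Theta$ shows that $\Psi=Z(1-z)^{3/4}\overline\Theta$ belongs to $A$. Now take $m=O_\lambda\overline\Theta-1$. By \eqref{eq:der} the bounds are uniform in $\lambda$, and each fixed piece tends to $0$ in $A$. Therefore
\[
\|O_\lambda\Psi-F\|_A=\|Z(1-z)^{3/4}(O_\lambda\overline\Theta-1)\|_A\to0 .
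\]
\end{enumerate}
Thus $\|O_\lambda\Psi-1\|_A\to\cosh\kappa<1+2\nu$, and Lemma~\ref{lem:err} proves (a).\qed

\subsection{A smooth filter: proof of (b)}
For arbitrary $a>0$, now let
\[
F(z)=e^a(1-z)^9\,O_\Lambda(z).
\]
By \eqref{eq:der}, its derivatives of order at most $4$ on the circle are $O(|\theta|)$, uniformly in $\Lambda$. So $F$ converges in $C^4$ to $e^a(1-z)^9\Theta$. Since $\Theta(e^{i\theta})=e^{-ia\cot(\theta/2)}$, the $C^4$ norm of the limit is at most an absolute constant times $(1+a)^4e^a$. Hence, for large $\Lambda$,
\begin{equation}\label{eq:Gamma}
F_0=1,\qquad|F_k|\le\Gamma(1+k)^{-4},\qquad\Gamma=C_0(1+a)^4e^a,
\end{equation}
with $C_0$ absolute. In particular $\|F-1\|_A\le\Gamma$.

Take $a=\ln\nu-4\ln\ln\nu-C_1$ with $C_1$ a large absolute constant. If $a\le0$ there is nothing to prove. Otherwise $\Gamma\le\nu$, and Lemma~\ref{lem:err} with $\Psi=e^a(1-z)^9$ proves (b).\qed

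\subsection{Moving the nodes of a filter}
For (c) we need a version of the filter \eqref{eq:Gamma} whose taps are slightly displaced.

\begin{lemma}\label{lem:nodes}
There are absolute constants $\delta_*\in(0,\frac1{10}]$ and $C_2$ such that the following holds for large $\Lambda$. Given real numbers $t_l$ with $|t_l-l|\le\delta_*$ for $l\ge1$, there are real $w_l$ with $|w_l|\le C_2\Gamma l^{-3/2}$ such that
\[
\Big|f(0)+\sum_{l\ge1}w_lf(t_l)\Big|\le\varepsilon_\Lambda\sum_{k\ge0}(1+k)^{-3}|f(-k)|
\]
for all Schwartz functions $f$ with spectrum in $I=[-\frac B{2\Lambda},\frac B{2\Lambda}]$. The bound $\varepsilon_\Lambda$ does not depend on the nodes.
\end{lemma}

\begin{proof}
Choose a real even smooth $\rho$, equal to $1$ near $[-\frac B2,\frac B2]$ and supported where $\chi=1$. Let $P_k$, $k\in\Z$, be the Fourier coefficients of $\rho(\Lambda\theta/2\pi)F(e^{i\theta})$. They are real, and $|P_k|\le\varepsilon_\Lambda(1+|k|)^{-4}$.

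The two-sided sequence $G=F-P$ satisfies $|G_k|\le2\Gamma(1+|k|)^{-4}$, and its Fourier series vanishes near $2\pi I$. Therefore $\sum G_k=\sum kG_k=0$, and
\begin{equation}\label{eq:gap}
\sum_kG_k\,g(k)=0\quad\text{for every bounded $g$ with spectrum in }I .
\end{equation}

By a limiting argument we may assume that $e_l=t_l-l\ne0$ for all $l$. For $D\ge1$, write
\[
\Pi(t)=\prod_{l=1}^D\frac{(t-l)\,t_l}{(t-t_l)\,l}=\gamma_0+\sum_{l=1}^D\frac{\gamma_l}{t-t_l},
\qquad
g(t)=\gamma_0f(t)+\sum_{l=1}^D\gamma_l\,\frac{f(t)-f(t_l)}{t-t_l}.
\]
Each difference quotient equals $\int_0^1f'(t_l+v(t-t_l))\,dv$, so $g$ is bounded with spectrum in $I$. Also $\Pi(0)=1$, and $\Pi$ vanishes at $1,\dots,D$. Thus \eqref{eq:gap} reads
\begin{equation}\label{eq:id}
f(0)+\sum_{l=1}^Dw_lf(t_l)=\sum_{k\le0}P_k\Pi(k)f(k)-\sum_{k>D}G_k\Pi(k)f(k),
\end{equation}
where $w_l=\gamma_l\sum_kG_k/(t_l-k)$.

For real $t$ with $|t-j|\ge\frac12$, the $j$th factor of $\Pi(t)$ is positive and satisfies
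\[
\Big(1+\frac{e_j}{t-t_j}\Big)\Big(1+\frac{e_j}j\Big)\le\exp\frac{e_j(t-e_j)}{j(t-t_j)}\le\exp\frac{C\delta_*(1+|t|)}{j(1+|t-j|)}.
\]
The last exponents sum over $j$ to at most $C'\delta_*\ln(2+|t|)$, with $C,C'$ absolute. Fix $\delta_*$ so that $C'\delta_*\le\frac12$. Then $|\Pi(k)|\le(2+|k|)^{1/2}$ for all integers $k$, and $|\gamma_l|$ is at most an absolute constant times $|e_l|\,l^{1/2}$.

The two vanishing moments of $G$ and the inequality $|t_l-k|\ge|e_l|$ give
\[
\Big|\sum_k\frac{G_k}{t_l-k}\Big|=\frac1{t_l^2}\Big|\sum_k\frac{k^2G_k}{t_l-k}\Big|\le\frac{8\Gamma}{t_l^2\,|e_l|}.
\]
Hence $|w_l|\le C_2\Gamma l^{-3/2}$, uniformly in $D$. Let $D\to\infty$ in \eqref{eq:id} along a subsequence on which every $w_l$ converges. The last sum tends to $0$, and the lemma follows.
\end{proof}

\subsection{Noise shaping of pulse positions: proof of (c)}
Let $n$ be the least odd integer greater than $1/\nu$, and put $a=\ln n-4\ln\ln n-C_3$. We may assume that $a>0$, since otherwise (c) is trivial. If the absolute constant $C_3$ is large enough, then $n\ge100$ and
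\begin{equation}\label{eq:budget}
\frac{1+3C_2\Gamma}{2n}\le\frac{\delta_*}4 .
\end{equation}

\begin{enumerate}
\item \emph{One pulse in each frame.} Divide $\Z$ into frames of length $n$ centred at the points $jn$. The \emph{window} of frame $j$ consists of the integers $s$ with $|s-jn|\le n/10$. Let $\bar y_j$ be the mean of $y$ over the frame.

If $\bar y_j\le(L-1)/2$, fill the window with the level $0$ and put $\eta_j=1$. Otherwise fill it with $L-1$ and put $\eta_j=-1$. Add a \emph{pulse} of height $\eta_j$ at $jn$. Fill the rest of the frame with the real constant $c_j$ that makes the frame sum equal to $n\bar y_j$. Call the resulting sequence $y^0$.

At least $2n/3$ points of the frame lie outside the window. So $\nu-1/n\le c_j\le\frac34(L-1)$ when $\eta_j=1$, and the other case is symmetric. Hence $c_j\in[\nu',L-1-\nu']$ with $\nu'=\nu-1/n>0$.

Apply Proposition~\ref{prop:greedy} to $(c_j)$, with headroom $\nu'$ and the filter $1-(1+1/p)z+z^{p+1}/p$, where $p\ge1/\nu'$ is an integer. This filter has a double zero at $1$. We obtain levels $\widehat c_j\in\{0,\dots,L-1\}$ such that $\widehat c-c$ is the second difference of a bounded sequence. Replace each $c_j$ by $\widehat c_j$ to get a sequence $r^0$.

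Regard sequences as sums of point masses on $\R$. On each frame, $y^0-y$ has sum zero. Its first moment about the centre is $O(1/\lambda)$, because $y^0$ is symmetric there and $y_{s+1}-y_s=O(1/\lambda)$ by Bernstein's inequality. So $y^0-y$ has a bounded primitive whose integral over each frame is $O(1/\lambda)$. The difference $r^0-y^0$ is a sum of translates of one pattern, with coefficients $\widehat c_j-c_j$. Two summations by parts show that it has a bounded primitive which itself has a bounded primitive. Altogether $r^0-y=U'$, where $U$ is bounded and
\begin{equation}\label{eq:U}
\Big|\int_{s}^{s'}U\Big|\le C\Big(1+\frac{|s'-s|}\lambda\Big).
\end{equation}

\item \emph{Real positions with zero error.} Choose a real Schwartz function $\psi$ with compact spectrum and $\widehat\psi=1$ on $[-\frac B2,\frac B2]$, and put $\psi_\lambda(s)=\lambda^{-1}\psi(s/\lambda)$. Integration by parts and \eqref{eq:U} give $\|\psi_\lambda*U\|_\infty=O(1/\lambda)$. For a real sequence $d$ with $\|d\|_\infty\le1$, set
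\[
N(d)=\sum_j\eta_j\big(\mathbf 1_{[jn,\,jn+d_j]}-d_j\delta_{jn}\big),\qquad V_d=\psi_\lambda*(U-N(d)).
\]
Here $\delta_s$ is the unit mass at $s$, and the indicator carries a minus sign if $d_j<0$. We have
\[
\psi_\lambda*N(d)(\tau)=\sum_j\eta_j\int_0^{d_j}\big(\psi_\lambda(\tau-jn-v)-\psi_\lambda(\tau-jn)\big)\,dv .
\]
In the supremum norm this is $O(1/\lambda)$, and it has Lipschitz constant $O(1/\lambda)$ in $d$. For large $\lambda$, the contraction principle therefore gives a solution of $d_j=\eta_jnV_d(jn)$ with $\|d\|_\infty=O(1/\lambda)$. By the sampling theorem,
\[
\varphi_\lambda*\sum_j\eta_jd_j\delta_{jn}=\varphi_\lambda*V_d=\varphi_\lambda*(U-N(d)).
\]
That is, $\varphi_\lambda*(U-\sum_j\eta_j\mathbf 1_{[jn,\,jn+d_j]})=0$. Differentiating gives
\[
\varphi_\lambda*\Big(r^0-y+\sum_j\eta_j(\delta_{jn+d_j}-\delta_{jn})\Big)=0 .
\]
So the error vanishes identically once pulse $j$ is moved to $jn+d_j$.

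\item \emph{Rounding the positions.} Write the current position of pulse $j$ as $nt_j$. For large $\lambda$ we start with $|t_j-j|\le\delta_*/4$. Put $\Lambda=\lambda/n$ and fix integers $M,m\ge1$.

For $j=-M,\dots,M$ in turn, move $nt_j$ to a nearest integer in $m$ equal steps. One step changes $t_j$ by some $v$ with $|v|\le1/(2nm)$. In that step, take the weights $w_l$ of Lemma~\ref{lem:nodes} for the current nodes $t_{j+l}-t_j$, and add $\eta_j\eta_{j+l}w_lv$ to $t_{j+l}$ for every $l\ge1$. Pulses already rounded are never moved again.

Since $\sum l^{-3/2}<3$, the total movement of any $t_j$ is at most the left side of \eqref{eq:budget}. So $|t_j-j|\le\delta_*/2$ throughout. The lemma therefore applies at every step, and each pulse stays in its window.

Fix $\tau\in\R$ and let $f(t)=\varphi_\lambda(\tau-nt)$. This function has spectrum in $I$, and uniformly in $\tau$,
\begin{equation}\label{eq:sum}
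\sum_j\sup_{|t-j|\le1}\big(|f'(t)|+|f''(t)|\big)\le C .
\end{equation}
The pulses contribute $\sum_j\eta_jf(t_j)$ to the filtered sequence at $\tau$. By Taylor's formula, one step changes this sum by
\[
\eta_jv\Big(f'(t_j)+\sum_{l\ge1}w_lf'(t_{j+l})\Big)+O\Big(v^2\sum_{l\ge0}(1+l)^{-3}\sup_{|t-j-l|\le1}|f''(t)|\Big).
\]
Bound the first term by applying Lemma~\ref{lem:nodes} to $f'(t_j+\cdot)$. Summing over all steps and using \eqref{eq:sum}, we find that the total change is at most $\varepsilon_\Lambda+C/m$, uniformly in $M$ and $\tau$. Take $m\ge e^{a\Lambda/b}$.
\end{enumerate}

Finally, let $M\to\infty$ along a subsequence on which every pulse position is eventually constant. All pulses now lie at integers in their windows, so the result is a sequence $r\in\{0,\dots,L-1\}^{\Z}$. By dominated convergence and \eqref{eq:err}, its error is at most $\varepsilon_\Lambda$. Hence
\[
R(\varphi)\ge\frac a{nb\ln2}.
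\]
Since $1/\nu<n\le1/\nu+2$, this proves (c).\qed

\subsection{Proof of Corollary \ref{cor}}
The upper bound is part of Theorem~\ref{thm:main}. If $\E Q\ge\mu$, then $(1-Q)/\Delta$ is a nonnegative integer with mean at most $\nu$. Among such variables the geometric distribution has the largest entropy, so
\[
H_K(\mu)\le\log(1+\nu)+\nu\log(1+1/\nu).
\]
The right side is $\log\nu+O(1)$ as $\nu\to\infty$, and $\nu\log(1/\nu)+O(\nu)$ as $\nu\to0$. Parts (b) and (c) of Theorem~\ref{thm:con}, with $B\downarrow1$, give the asymptotic statements about $R_K^*(\mu)$. For $\nu$ in a compact subset of $(0,\infty)$, the entropy $H_K(\mu)$ is bounded above, and part (a) bounds $R_K^*(\mu)$ below. This gives the constant $c$.

For the last statement, recall that an integer-valued variable of variance $V$ has entropy at most $\frac12\log(2\pi e(V+\frac1{12}))$. To see this, add an independent uniform variable on $[0,1]$ and compare with a Gaussian. Apply this conditionally on $Y$, and use Jensen's inequality and $\Delta^{-2}\Var Q\le4^{K-1}$. Theorem~\ref{thm:main} then gives
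\[
4^R\le2\pi e\Big(4^{K-1-(B-1)R}+\frac1{12}\Big).
\]
Thus $BR\le K+O(1)$ whenever $R\ge1$. Part (b) supplies the matching lower bound.\qed

\end{document}
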